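# Anomalous heavy-traffic scaling in FCFS systems with spatial compatibility constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the heavy-traffic behavior of first-come first-served systems in which job types are points of $\mathbb R^d$ and a server can handle the jobs within distance $r$. The model covers both cancel-on-completion redundancy and FCFS matching. With finitely many types, the queue is of order $1/(1-\rho)$ and has an Erlang limit whose shape counts the bottlenecks. We prove that this law fails in the spatial setting, even when there is a single smooth, non-degenerate bottleneck. The queue is of order $(1-\rho)^{-1-d/2}$, and after scaling it converges to a deterministic measure. Its mass is given by a variational problem on the boundary of the bottleneck, which contains one universal constant per dimension. The same law holds for finite redundancy systems whose servers are spaced at distance $o(1-\rho)$. We also show that giving up flexibility, by dividing space into static zones, shortens the queue by a factor of almost $(1-\rho)^{-1/2}$. The proof represents the product-form normalization constant as the partition function of a random interface.

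## 1 Introduction

This paper studies first-come first-served (FCFS) systems with a continuum of job types as the load $\rho$ approaches one. We find that the familiar $1/(1-\rho)$ law breaks down, and we identify the law that replaces it.

For redundancy systems with finitely many types the situation is well understood. Under the complete resource pooling (CRP) condition exactly one set of types becomes critically loaded. The scaled number of jobs is then asymptotically exponential [9], as in Kingman's theorem for a single server [16]. Cardinaels, Borst and van Leeuwaarden [10] removed the CRP condition and obtained a sum of $K$ independent exponentials, one for each critical component. Having $K>1$ requires coincidences between the rates, so one might expect the exponential law to be the typical outcome. However, in applications such as ride-sharing, housing allocation and organ transplantation, a type includes a location.

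A simple example shows why this matters. Suppose that a job of skill level $x\in[0,1]$ can use a pool of servers of total speed $x^2+\frac14$, and that the pools are nested. First let the levels be $1/n,2/n,\dots,1$, with $n$ even, each with arrival rate $\rho/n$. The jobs of level at most $x$ bring load $\rho x$ to a pool of speed $x+(x-\frac12)^2$, so only $x=\frac12$ is critical. With $\epsilon=1-\rho$, the stationary number of jobs $Q$ therefore satisfies
$$\epsilon Q\overset d\to \mathrm{Exp}(1)\qquad\text{as }\epsilon\downarrow0 .$$
Now let the levels be uniform on $[0,1]$. There is still only one critical set, but Lemma 3.2 and the argument of Subsection 4.2 give
$$-\log\mathbb P(Q=0)=\int_0^1\frac{\rho\,dx}{(x-\frac12)^2+\epsilon x}\sim\pi\sqrt{\frac2\epsilon},\qquad \epsilon^{3/2}Q\overset{\mathbb P}\to\frac{\pi}{\sqrt2}.$$
The queue is of larger order, and its limit is no longer random. The reason is that every level within $\sqrt\epsilon$ of $\frac12$ is nearly critical.

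The example can be solved exactly because its nearly critical sets form a chain. In dimension $d\ge2$ they do not, since the boundary of the critical region can be deformed in infinitely many directions. Our main result is that, in every dimension, a single smooth and non-degenerate bottleneck leads to
$$(1-\rho)^{1+d/2}\,Q\ \to\ \tfrac d2\,\Gamma ,$$
where $\Gamma\in(0,\infty)$ is the value of a variational problem on the boundary of the bottleneck. In the plane, the queue thus grows like $(1-\rho)^{-2}$. No symmetry is assumed.

Earlier steady-state results without CRP concern a fixed finite set of types. Besides [10], they include the mean waiting times under FCFS found by Afèche et al. [2] and Hillas et al. [13], and the analysis of MaxWeight by Hurtado-Lange and Maguluri [14]. In all of them the scale is $1/(1-\rho)$. Work on spatial matching, such as [3, 15], has mostly addressed matching distances and the number of matches. Bertsimas and van Ryzin [6] found delays of order $(1-\rho)^{-2}$ in planar vehicle routing, but these are caused by travel times, which are absent here. We know of no earlier heavy-traffic limit for FCFS with a spatial continuum of types.

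We start from the product form of Gardner et al. [12], which we relate to the Widom–Rowlinson gas. Manjrekar [18] observed such a relation for spatial FCFS matching with abandonments. In heavy traffic the gas separates into a job phase and a server phase, and the queue length is governed by the entropy of the interface. Several ideas come from other areas. We use a surface tension defined by subadditivity, as for random surfaces [21], and a parabolic local limit, as for random polytopes [20]. We count configurations through coarse descriptions in the manner of Sapozhenko [19], and we use a duality argument of Benamou–Brenier type [5].

Section 2 describes the model and Section 3 collects the preliminaries. The main results are stated, discussed and proved in Section 4, and Section 5 lists open problems. Auxiliary proofs are deferred to Appendices A and B.

## 2 Model description

Let $X\subset\mathbb R^d$ be compact, let $Y=\mathbb R^d$, and fix $r>0$. Jobs and servers arrive as independent Poisson processes with intensities $\lambda(dx)\,dt$ and $\mu(dy)\,dt$, where $\lambda$ and $\mu$ are finite measures on $X$ and $Y$. A job at $x$ and a server at $y$ are compatible, written $x\sim y$, if $|x-y|\le r$. Jobs wait until they are served. An arriving server takes the oldest compatible job, and leaves at once if there is none.

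Write $N(B)=\{y:\operatorname{dist}(y,B)\le r\}$. If the waiting jobs are $x_1,\dots,x_n$ in order of arrival, then the $k$th one leaves at rate $\mu_k-\mu_{k-1}$, where
$$\mu_k=\mu(N(\{x_1,\dots,x_k\})),\qquad \mu_0=0 .$$
These are also the rates of cancel-on-completion (c.o.c.) redundancy with independent exponential copies and server speeds $\mu(dy)$; see [1]. When $\mu$ consists of finitely many atoms, this is the c.o.c. model of [10], the type of a job being the set of atoms within its reach.

The stationary number of jobs in $B\subseteq X$ is denoted by $Q(B)$, and $Q=Q(X)$.

## 3 Preliminaries

### 3.1 Stability and pre-limit results

This subsection applies to arbitrary spaces $X,Y$ and relations $\sim$, with $N(B)$ the set of servers compatible with some job in $B$. Define
$$Z=Z(\lambda)=\sum_{n\ge0}\int\prod_{k=1}^n\frac{\lambda(dx_k)}{\mu_k}.\tag{1}$$
If $Z<\infty$, the system is stable with stationary distribution $Z^{-1}\prod_k\lambda(dx_k)/\mu_k$. The partial balance proof of [12] does not need finitely many types. Departures out of a state balance arrivals into it. Arrivals at $x$ out of a state balance departures from $x$ into it, because
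$$\sum_{k=0}^n\Big(1-\frac{\mu_k}{\mu_k'}\Big)\prod_{i=k+1}^n\frac{\mu_i}{\mu_i'}=1,\qquad \mu_k'=\mu(N(\{x_1,\dots,x_k,x\})).$$
Consequently
$$\mathbb P(Q=0)=1/Z(\lambda),\qquad \mathbb E\,e^{\theta Q(B)}=Z(e^{\theta 1_B}\lambda)/Z(\lambda).\tag{2}$$

We now give jobs and servers an age. A job $(x,a)$ and a server $(y,a')$ *conflict* if $x\sim y$ and $a'<a$. Let $\mathbf J$ and $\mathbf S$ be regions of jobs and servers, with finite masses $|\mathbf J|$ and $|\mathbf S|$ under $\lambda(dx)\,da$ and $\mu(dy)\,da'$. Their Widom–Rowlinson partition function is
$$\Omega(\mathbf J,\mathbf S)=\sum_{n,k\ge0}\frac1{n!\,k!}\int_{\mathbf J^n\times\mathbf S^k}1\{\text{no conflict}\}=e^{|\mathbf J|+|\mathbf S|}\,\mathbb P(\text{no conflict}),$$
where the probability refers to independent Poisson processes on $\mathbf J$ and $\mathbf S$. It increases with the regions and the intensities, and also when some conflicts are ignored. In particular it is submultiplicative under partitions, and deleting a region of mass $w$ lowers $\log\Omega$ by at most $w$. We will also use the Harris inequality [17, Theorem 20.4]: decreasing events of a Poisson process are positively correlated.

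**Lemma 3.1.** *As $T\to\infty$, the quantity $Z_T=e^{-T\mu(Y)}\,\Omega(X\times[0,T],Y\times[0,T])$ increases to $Z$. Moreover $Z=\mathbb E\exp\int\tau\,d\lambda$, where $\tau(x)$ is the arrival time of the first server compatible with $x$.*

*Proof.* Jobs $x_1,\dots,x_n$ with ages $T\ge a_1>\dots>a_n>a_{n+1}=0$ exclude servers from a region of mass $\sum_k(a_k-a_{k+1})\mu_k$. Integrating out the servers, and then the gaps $a_k-a_{k+1}$, gives (1) in the limit. Integrating out the jobs instead gives $Z_T=\mathbb E\exp\int\min(\tau,T)\,d\lambda$. ∎

**Lemma 3.2.**

*(a) $Z$ increases with $\lambda$ and when compatible pairs are removed. Suppose that $X$ is partitioned into sets $X_i$, and that $X_i$ is given servers $\mu^{(i)}$ with $\sum_i\mu^{(i)}\le\mu$. Then $Z\le\prod_iZ_i$, where $Z_i$ belongs to the $i$th subsystem.*

*(b) If all pairs are compatible, the system is an M/M/1 queue, and $Z=(1-\lambda(X)/\mu(Y))^{-1}$ when it is stable.*

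*(c) If $X=[0,L]$, $\lambda$ has no atoms and $N(s)$ increases with $s$, then*
$$\log Z=\int_0^L\frac{\lambda(ds)}{\mu(N(s))-\lambda([0,s])},$$
*provided that the denominator is positive.*

*Proof.* Part (a) follows from $Z=\mathbb E\exp\int\tau\,d\lambda$, since splitting increases $\tau$ and makes the subsystems independent. Part (b) is immediate. For (c), group the terms of (1) by the successive record values of $x_1,x_2,\dots$. A record at $s$, together with the non-records that follow it, contributes $\lambda(ds)/(\mu(N(s))-\lambda([0,s]))$. Summing over increasing sequences gives the exponential. ∎

Part (c) is the continuum form of known formulas for nested systems [7, 11].

### 3.2 Heavy-traffic regime and the bottleneck

Let $\lambda^*$ and $\mu$ have bounded densities $f$ and $g$. We take $\lambda=\rho\lambda^*$ and let $\epsilon=1-\rho\downarrow0$. The first condition is the direct analogue of CRP.

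**Condition 1 (Single bottleneck).** Every non-empty compact $B\subseteq X$ satisfies $\mu(N(B))\ge\lambda^*(B)$, with equality for exactly one set $B=A$.

**Condition 2 (Smoothness).** The set $A$ lies in the interior of $X$ and is the closure of an open set with $C^\infty$ boundary $M$. For some $r_1>r$, every point within distance $r_1$ of $A$ has a unique nearest point in $A$. The densities $f$ and $g$ are positive and $C^\infty$ near $M$ and near $\partial N(A)$, respectively.

Let $\nu$ be the outward unit normal of $M$ and $D\nu$ its shape operator. For $u\in M$ put
$$\tilde f(u,\varrho)=f(u+\varrho\nu)\det(I+\varrho D\nu),\qquad \tilde g(u,\varrho)=g(u+(r+\varrho)\nu)\det(I+(r+\varrho)D\nu),$$
and $\kappa(u)=\frac12\partial_\varrho\log(\tilde g/\tilde f)(u,0)$.

Give $M$ the Riemannian metric $\langle(I+rD\nu)\,\cdot,\cdot\rangle/(2r)$. The distance $d_M$, the volume $\mathrm{vol}$, gradients and lengths of tangent vectors all refer to this metric. Let $m$ be $f$ times Euclidean surface measure, write $dm=\omega\,d\mathrm{vol}$, and let $\operatorname{div}$ be the divergence with respect to $m$. For $d=1$ the set $M$ is finite, $\mathrm{vol}$ is counting measure, and tangent vectors vanish.

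**Lemma 3.3 (Normal form).** *There are smooth coordinates $(u,s)$ near $M$ and $(v,t)$ near $\partial N(A)$, with $u,v\in M$, in which $A=\{s\le0\}$, $N(A)=\{t\le0\}$, $\lambda^*=m(du)\,ds$ and $\mu=m(dv)\,dt$. Compatible pairs satisfy $d_M(u,v)^2=O(|s|+|t|)$, and for $u$ near $v$,*
$$(u,s)\sim(v,t)\iff t\le s+\kappa(u)s^2-d_M(u,v)^2+O\big(|s|^3+d_M(u,v)^3\big).\tag{3}$$
*If the radius is changed to a nearby $\tilde r$ and the coordinates are kept, both error terms gain $O(|\tilde r-r|)$.*

The proof is in Appendix A. For a smooth function $h$ on $M$, let $B_h$ be the perturbation of $A$ bounded by $s=\sqrt\epsilon\,h(u)$. Maximizing (3) over $u$ shows that $N(B_h)$ is bounded by
$$t=t_h(v)=\sqrt\epsilon\,h(v)+\epsilon\big(\kappa h^2+\tfrac14|\nabla h|^2\big)(v)+o(\epsilon).\tag{4}$$
Hence $\mu(N(B_h))-\lambda^*(B_h)=\epsilon\,\mathcal E(h)+o(\epsilon)$, where
$$\mathcal E(h)=\int_M\big(\kappa h^2+\tfrac14|\nabla h|^2\big)\,dm .$$
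Condition 1 implies $\mathcal E\ge0$. We assume that this minimum is non-degenerate.

**Condition 3 (Non-degeneracy).** There is $c>0$ such that $\mathcal E(h)\ge c\int h^2dm$ for all smooth $h$.

Conditions 1–3 are in force from now on. Both halves of the main proof use the following partition of $M$.

**Construction 1 (Tiles).** Fix $\ell$. Divide $M$ into small pieces with piecewise smooth boundaries. Around each piece take normal coordinates, and modify the first coordinate so that $m$ becomes a constant multiple of Lebesgue measure. Cut each piece along a grid of side $\ell\sqrt\epsilon$. The complete grid cubes are called *tiles*. Let the pieces shrink slowly as $\epsilon\downarrow0$. Then the metric near each tile is Euclidean up to a factor $1+o(1)$, and the rest of $M$ consists of $o(\epsilon^{-(d-1)/2})$ *exceptional sets* of diameter $O(\sqrt\epsilon)$. For $d=1$ the tiles are the points of $M$.

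### 3.3 The flat model

Put
$$\alpha=\frac{d+1}2,\qquad\beta=\frac1{1+\alpha}=\frac2{d+3}.$$
In the *flat model*, jobs $(u,s)$ and servers $(v,t)$ lie in $\mathbb R^{d-1}\times\mathbb R$, have Lebesgue intensity, and are compatible when $t\le s-|u-v|^2$. For a box $\mathbf B=U\times[0,L]\times[0,\Theta]$, whose last coordinate is the age, let
$$F_U(L,\Theta)=\log\Omega(\mathbf B,\mathbf B)-|\mathbf B|\in[0,|\mathbf B|].$$
This is subadditive in $U$. So along growing cubes $U$, the ratio $F_U(L,\Theta)/|U|$ converges to its infimum over cubes, which we call $\psi(L,\Theta)$. For $d=1$, $U$ is a point and $|U|=1$.

**Lemma 3.4 (Surface tension).** *The limit $\sigma_d=\lim_{n\to\infty}\psi(n,n)/n$ exists and equals $\sup_{n>0}\psi(n,n)/n$. It satisfies $0<\sigma_d\le d+1$ and $\sigma_1=2$. Moreover*
$$\psi(L,\Theta)=L^\beta\Theta^{1-\beta}\,\frac{\psi(n,n)}n,\qquad n=L^{1-\beta}\Theta^\beta.\tag{5}$$

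Let $c_d=\sup_{\Theta>0}(\sigma_d\Theta^{1-\beta}-\Theta)$, so that $c_1=1$. By scaling,
$$\sup_{\Theta>0}\big(\sigma_d\Theta^{1-\beta}-\delta\Theta\big)=c_d\delta^{-\alpha},\qquad\inf_{\delta>0}\big(c_d\delta^{-\alpha}+\delta\Theta\big)=\sigma_d\Theta^{1-\beta}.\tag{6}$$

The constant $\sigma_d$ is defined through wide, thin slabs, which suit the lower bound. The upper bound requires long, narrow columns. The next lemma shows that these are governed by the same constant.

**Lemma 3.5 (Columns).** *For every $\gamma>0$ there is $\ell_1$ with the following property. Let $U$ be a cube of side $\ell\in[\ell_1,\ell_2]$. Let jobs and servers lie in $U\times[0,L]$, with intensities $1-\eta$ and $1$, and let them be compatible when $t\le s+1-|u-v|^2$. Then for $L\ge L_0$ and $0<\eta\le\frac12$,*
$$\log Z\le(c_d+\gamma)|U|L+C\log(1/\eta),$$
*where $L_0$ and $C$ depend only on $d$, $\gamma$ and $\ell_2$.*

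Both lemmas are proved in Appendix A.

## 4 Main results

For $\Lambda>0$ define
$$\mathcal P(\Lambda)=\sup_{T,h}\int_0^T\Big[\sigma_d\int_M\Big(\frac{\dot h_\theta}\omega\Big)^\beta dm-\mathcal E(h_\theta)-\Lambda\Big]d\theta .\tag{7}$$
The supremum is over $T>0$ and smooth functions $h_\theta(u)$ on $[0,T]\times M$ with $\dot h=\partial_\theta h>0$. Taking $h_\theta=\theta/T$ with $T$ small shows that $\mathcal P(\Lambda)>0$. Multiplying $h$ by $\Lambda^{1/2}$ and time by $\Lambda^{-1-d/2}$ shows that
$$\mathcal P(\Lambda)=\Lambda^{-d/2}\,\mathcal P(1).\tag{8}$$

**Proposition 4.1 (Normalization constant).** *Let $\varphi$ be bounded and measurable on $X$, with $\inf\varphi>0$. Let the compatibility radius be $r+o(\epsilon)$. Then*
$$\lim_{\epsilon\downarrow0}\epsilon^{d/2}\log Z\big((1-\epsilon\varphi)\lambda^*\big)=\mathcal P\Big(\int_A\varphi\,d\lambda^*\Big)<\infty .$$

Together with (2), this gives the heavy-traffic law. Put $\Gamma=\mathcal P(\lambda^*(A))$.

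**Theorem 4.1 (Heavy-traffic limit).** *Assume Conditions 1–3. As $\rho\uparrow1$, for every Borel set $B\subseteq X$,*
$$(1-\rho)^{1+d/2}\,Q(B)\ \to\ \frac d2\,\Gamma\,\frac{\lambda^*(A\cap B)}{\lambda^*(A)}$$
*in $L^k$ for every $k<\infty$. Furthermore $(1-\rho)^{d/2}\log\mathbb P(Q=0)\to-\Gamma$.*

By Little's law, the jobs in any part of $A$ with positive arrival rate have mean waiting time asymptotic to $\frac{d\,\Gamma}{2\lambda^*(A)}(1-\rho)^{-1-d/2}$. The theorem also describes large finite systems.

**Corollary 4.1 (Finite redundancy systems).** *Partition a bounded neighborhood of $N(X)$ into finitely many cells of diameter $o(1-\rho)$. In each cell, place one server whose speed is the $\mu$-mass of the cell. The resulting c.o.c. redundancy systems satisfy the conclusions of Theorem 4.1.*

**Example 1 (A monocentric city).** Let $X$ be a large centered ball, let $g$ be a positive constant on $N(X)$, and let $f$ be proportional to $e^{-|x|^2/2}$. By the Brunn–Minkowski inequality, only centered balls $B_R$ can maximize $\lambda^*(B)/\mu(N(B))$. The logarithm of this ratio has derivative
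$$\Big(\int_0^1y^{d-1}e^{R^2(1-y^2)/2}dy\Big)^{-1}-\frac{d\,R}{R+r}$$
with respect to $\log R$. This expression decreases from $d$ to $-d$ with non-zero slope. So the maximizing radius $R$ is unique and non-degenerate, and Conditions 1–3 hold once $f$ is normalized. Here
$$\kappa=\frac12\Big(R-\frac{(d-1)r}{R(R+r)}\Big)>0,\qquad\frac{\lambda^*(A)}{m(M)}=\frac{R+r}d .$$
Remark 1 below gives, with $\mathrm B$ the Beta function,
$$\Gamma=\frac{c_d\,\mathrm B(\frac12,\frac d2)\,|S^{d-1}|}{\sqrt\kappa}\Big(\frac{R(R+r)}{2r}\Big)^{(d-1)/2}\Big(\frac d{R+r}\Big)^{d/2}.$$

The last result shows that the exponent $1+d/2$ is caused by the policy and is not forced by capacity. A *zoning* is a finite partition of $X$ into zones $X_i$, together with server measures $\mu^{(i)}$ such that $\sum_i\mu^{(i)}\le\mu$ and the servers of $\mu^{(i)}$ are compatible with all of $X_i$. Servers are assigned to zones by independent thinning and work only there. Each zone is then an M/M/1 queue.

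**Theorem 4.2 (Zoning).** *Assume Conditions 1–3. For each $\rho$ close to $1$ there is a zoning with*
$$\mathbb E\,Q=O\Big((1-\rho)^{-(d+1)/2}\log^2\frac1{1-\rho}\Big).$$

### 4.1 Discussion

The exponent has an informal explanation in terms of [10]. The nearly critical sets have their boundary within $\sqrt\epsilon$ of $M$. A job in this layer has spare range of order $\epsilon$, so it effectively uses a cap of servers of depth $\epsilon$ and width $\sqrt\epsilon$. The layer holds about $\epsilon^{1/2}/\epsilon^{(d+1)/2}=\epsilon^{-d/2}$ such caps. Each acts as a critical component and contributes about $1/\epsilon$ jobs. The system thus resembles one with $K\approx\frac d2\Gamma\epsilon^{-d/2}$ components, and the Erlang law concentrates.

For a fixed finite system that satisfies CRP, the exponential limit does hold. Corollary 4.1 shows that it gives the wrong order of magnitude as long as $1-\rho$ is large compared with the spacing of the servers.

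It is known that adding a compatible pair can lengthen queues under FCFS matching [8]. Theorems 4.1 and 4.2 show that the loss from flexibility can grow polynomially in $1/(1-\rho)$, and that it does so at every bottleneck satisfying Conditions 1–3.

### 4.2 Proofs of Theorem 4.1 and Corollary 4.1

*Proof of Theorem 4.1.* The last claim is Proposition 4.1 with $\varphi=1$. Let $p=\lambda^*(A\cap B)/\lambda^*(A)$ and $\theta<1$. We have
$$(1-\epsilon)e^{\theta\epsilon1_B}=1-\epsilon(1-\theta1_B)+O(\epsilon^2).$$
Since $Z$ is monotone and $\mathcal P$ is continuous, (2), (8) and Proposition 4.1 give
$$\epsilon^{d/2}\log\mathbb E\exp\big(\theta\epsilon^{-d/2}\cdot\epsilon^{1+d/2}Q(B)\big)\to\Gamma\big((1-\theta p)^{-d/2}-1\big).$$
The limit vanishes at $\theta=0$ and has derivative $\frac d2\Gamma p$ there. Chernoff's bound, with small $\theta$ of either sign, gives convergence in probability. By Jensen's inequality the case $\theta=\frac12$ also bounds $\mathbb E\exp(\frac12\epsilon^{1+d/2}Q(B))$, so the convergence holds in every $L^k$. ∎

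*Proof of Corollary 4.1.* The finite system is the continuum system in which each server is moved to the chosen point of its cell. Its compatibility relation lies between those for two radii $r\pm o(\epsilon)$. By Lemma 3.2(a) it satisfies Proposition 4.1, and the preceding proof applies. ∎

### 4.3 Proof of Proposition 4.1: lower bound

Write $\lambda=(1-\epsilon\varphi)\lambda^*$ and $\Lambda=\int_A\varphi\,d\lambda^*$. Fix $T$ and $h$ as in (7), and $\gamma>0$. The constants $\Theta$ and $\ell$ will be chosen large.

**Step 1: Slicing the ages.** Let $\theta_n=n\Theta\sqrt\epsilon\le T$, $h_n=h_{\theta_n}$ and $B_n=B_{h_n}$. Take consecutive age slots of length $\Theta\epsilon^{-\alpha}$, numbered from oldest to youngest. In slot $n$, allow jobs only in $B_{n+1}$ and servers only outside $N(B_n)$. A job from an older slot lies in $B_n$, so conflicts can occur only within a slot. Lemma 3.1 gives
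$$\log Z\ge\sum_n\Big(G_n-\Theta\epsilon^{-\alpha}\big[\mu(N(B_n))-\lambda(B_n)\big]\Big),\tag{9}$$
where
$$G_n=\Theta\epsilon^{-\alpha}\lambda(B_{n+1}\setminus B_n)+\log\mathbb P(\text{no conflict in slot }n).$$
Only the jobs in $B_{n+1}\setminus B_n$ can be in conflict. By (4), the square bracket in (9) equals $\epsilon(\mathcal E(h_n)+\Lambda+o(1))$, uniformly in $n$.

**Step 2: Localization.** Group these jobs by their coordinate $u$, using Construction 1. For each group, the event that none of its jobs is in conflict is decreasing. By the Harris inequality, $G_n$ is at least the sum of the analogous quantities for the groups. Each of these is non-negative, because an empty group has no conflict. We may therefore drop the exceptional sets.

Consider a tile with a corner at the origin of its chart, and let $p$ be the value of $\nabla h_n$ there. Substitute
$$u=\sqrt\epsilon\,\hat u,\quad s=\sqrt\epsilon\,h_n(u)+\epsilon\hat s,\quad v=\sqrt\epsilon\,(\hat v-p/2),\quad t=t_{h_n}(v)+\epsilon\hat t,$$
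and multiply ages by $\omega\epsilon^\alpha$. Both intensities become $1+o(1)$. The jobs fill $[0,\ell]^{d-1}\times[0,\Theta\dot h+o(1)]\times[0,\omega\Theta]$, and the servers fill $\hat t>0$. By (3) and (4), the servers within reach of these jobs lie in a bounded region, and compatibility becomes
$$\hat t\le\hat s-|\hat u-\hat v|^2+o(1).$$
All errors are uniform in $n$ and in the tile.

Forbidding the servers within reach that have $\hat v\notin[0,\ell]^{d-1}$ costs $O_\Theta(\ell^{d-2})$. The tile therefore contributes at least
$$\ell^{d-1}\psi(\Theta\dot h,\omega\Theta)-O_\Theta(\ell^{d-2})-o(1).$$
By (5), this exceeds $\ell^{d-1}\Theta(\sigma_d-\gamma)\dot h^\beta\omega^{1-\beta}$ if first $\Theta$ and then $\ell$ is large. Each tile has volume $(1+o(1))(\ell\sqrt\epsilon)^{d-1}$, so
$$G_n\ge\Theta\epsilon^{-(d-1)/2}\Big((\sigma_d-\gamma)\int_M(\dot h_{\theta_n}/\omega)^\beta dm-o(1)\Big).$$

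Since $\Theta\epsilon^{-(d-1)/2}=\Theta\epsilon^{1-\alpha}=\epsilon^{-d/2}(\theta_{n+1}-\theta_n)$, the bound (9) is now $\epsilon^{-d/2}$ times a Riemann sum for (7), with $\sigma_d-\gamma$ in place of $\sigma_d$. Hence $\liminf\epsilon^{d/2}\log Z\ge\mathcal P(\Lambda)$. ∎

### 4.4 Proof of Proposition 4.1: upper bound

We cut the system into many stable subsystems and apply Lemma 3.2(a). The servers are divided according to a transport map, which comes from the dual of (7).

By Condition 3, the ground states of $\mathcal E$ on the components of $M$ form a smooth function $\zeta>0$ with $-\frac14\operatorname{div}\nabla\zeta+\kappa\zeta=e_0\zeta$, where $e_0>0$ is locally constant. Put
$$V_0(u,s)=-\tfrac14s^2\nabla\log\zeta(u),\qquad(j_0,\xi_0)=(\operatorname{div}V_0,\partial_sV_0).$$
Then $j_0+\kappa s^2-|\xi_0|^2=e_0s^2$.

**Definition 1 (Plans).** A *plan with flux $\Lambda$* is a pair
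$$(j,\xi)=(j_0+\chi+\operatorname{div}V,\ \xi_0+\partial_sV)$$
on $M\times\mathbb R$ for which $\delta:=j+\kappa s^2-|\xi|^2$ is everywhere positive. Here $\chi(u)$ is smooth with $\int\chi\,dm=\Lambda$, and $V(u,s)$ is a smooth, compactly supported field tangent to $M$. The cost of the plan is
$$\mathcal C(j,\xi)=c_d\iint\delta^{-\alpha}\,d\mathrm{vol}\,ds .$$
Let $\mathcal D(\Lambda)$ be the infimum of these costs.

Every plan satisfies $\partial_sj=\operatorname{div}\xi$, $\int j(u,s)\,dm=\Lambda$ and $\delta\asymp1+s^2$. Constant $\chi$ and $V=0$ give a plan, so $\mathcal D(\Lambda)<\infty$.

**Lemma 4.1 (Duality).** $\mathcal D(\Lambda)\le\mathcal P(\Lambda)$.

The proof is in Appendix B. Fix $\Lambda'\in(0,\Lambda)$ and a plan with flux $\Lambda'$. We will show that
$$\limsup\epsilon^{d/2}\log Z\le\mathcal C(j,\xi).\tag{10}$$
With the lower bound, this shows that $\mathcal P$ is finite. With Lemma 4.1 and (8), letting $\Lambda'\uparrow\Lambda$ then proves the proposition. Put $\epsilon'=\epsilon\inf\varphi$, so that $\lambda\le(1-\epsilon')\lambda^*$.

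**Step 1: The transport map.** Let $z(s)=\sqrt{s^2+\epsilon}$, and rescale the plan by
$$j_\epsilon(u,s)=\epsilon\,j(u,s/\sqrt\epsilon),\qquad\xi_\epsilon(u,s)=\sqrt\epsilon\,\xi(u,s/\sqrt\epsilon).$$
Then $j_\epsilon=O(z^2)$ and $\xi_\epsilon=O(z)$, and the same bounds hold for their derivatives in $u$. Also $j_\epsilon+\kappa s^2-|\xi_\epsilon|^2\asymp z^2$.

Consider the collar $X_b=\{|s|\le b\}$, with $b$ small. For each $s$, the map $u\mapsto\exp_u\xi_\epsilon(u,s)$ is a diffeomorphism of $M$. It carries $m$ to a measure with density $\varpi(v,s)=1-\operatorname{div}\xi_\epsilon(v,s)+O(z^2)$ with respect to $m$. Define $\Phi(u,s)=(v,t)$ by
$$v=\exp_u\xi_\epsilon(u,s),\qquad t=-j_\epsilon(v,0)+\int_0^s\varpi(v,s')\,ds'.\tag{11}$$
This map is injective and carries $\lambda^*$ on $X_b$ exactly to $\mu$ on $\Phi(X_b)$. Since $\partial_sj_\epsilon=\operatorname{div}\xi_\epsilon$, we have $t=s-j_\epsilon(u,s)+O(z^3)$.

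Let $x=(u,s)$, $x'=(u',s')$ and $z=z(s')$, and suppose that $|s-s'|+d_M(u,u')=O(z)$. By (3), $x\sim\Phi(x')$ as soon as
$$s'-s\le j_\epsilon(x')+\kappa(u')s^2-d_M\big(u,\exp_{u'}\xi_\epsilon(x')\big)^2-O(z^3)-o(\epsilon).\tag{12}$$
The right side is at least $cz^2-Cz(|s-s'|+d_M(u,u'))$ when $b$ and $\epsilon$ are small. Hence there is $c_*>0$ such that
$$d_M(u,u')\le c_*z\ \text{ and }\ -z\le s'-s\le c_*z^2\quad\Longrightarrow\quad x\sim\Phi(x').\tag{13}$$
In particular, a whole Euclidean ball of radius $cz^2$ around $x'$ is compatible with $\Phi(x')$. Therefore
$$|x'-\Phi(x')|\le r-cz^2+o(\epsilon).\tag{14}$$

**Step 2: The system away from the boundary.** Let $Y_0$ be the region of servers enclosed by the surface $\Phi(\{s=-b\})$. From $\mu(N(A))=\lambda^*(A)$ and (11),
$$\mu(Y_0)=\lambda^*(A\setminus X_b)-\epsilon\Lambda'.$$
Fix $b$ so small that $\int_{A\setminus X_b}\varphi\,d\lambda^*>\Lambda'$. Then $\lambda(A\setminus X_b)\le\mu(Y_0)-c\epsilon$. Moreover $Y_0$ lies within distance $r-2\eta$ of $A$, for some $\eta>0$ independent of $\epsilon$. Decrease $\eta$ so that the $\eta$-neighborhood of $A$ lies in $A\cup X_b$.

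We claim that there are constants $b_0\in(0,b)$, $r'<r$ and $c>0$ such that, for small $\epsilon$,
$$(1+c\epsilon)\lambda(B)\le\mu\big(N_{r'}(B)\setminus\Phi(X_{b_0})\big)\quad\text{for all Borel }B\subseteq X\setminus X_{b_0},\tag{15}$$
where $N_{r'}$ denotes the neighborhood of radius $r'$. There are two cases for non-empty $B$.

*Case 1: $\bar B$ is at Hausdorff distance at least $\eta$ from $A$.* The function $\mu(N_{r'}(\bar B))-\lambda^*(\bar B)$ is lower semicontinuous in $(\bar B,r')$, because positive level sets of a distance function are Lebesgue-null. By Condition 1 and compactness, it exceeds some $c'>0$ for all such $\bar B$ and all $r'$ close to $r$. Choose $b_0$ with $\lambda^*(X_{b_0})<c'/2$. Then (15) holds.

*Case 2: the distance is less than $\eta$.* Then $B\subseteq A\cup X_b$. If $r'$ is close enough to $r$, the set $N_{r'}(B)$ contains $Y_0$, and by (14) it contains $\Phi(B\cap X_b)$. These two sets are disjoint from each other and from $\Phi(X_{b_0})$. The first has enough mass for $B\setminus X_b$ and the second for $B\cap X_b$. This proves (15).

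Now partition $X\setminus X_{b_0}$ into finitely many cells of diameter less than $(r-r')/2$. By (15) and the max-flow min-cut theorem, the servers outside $\Phi(X_{b_0})$ can be split so that each cell $B$ receives mass $(1+c\epsilon)\lambda(B)$ from $N_{r'}(B)$. These servers are compatible with the whole cell. By Lemma 3.2(b), the cells contribute $O(\log(1/\epsilon))$ to $\log Z$.

It remains to treat $X_{b_0}$. We raise the job intensity there to $(1-\epsilon')\lambda^*$. Each subset $B$ receives the servers $\Phi(B)$, which we label by their preimages.

**Step 3: The outer layers.** Cut $[-b_0,b_0]$ at $0$ and at $\pm2^k\sqrt\epsilon$, $k\ge0$. Each resulting *layer* $I$ has $|I|\le z_I:=\min_Iz$. Divide $M\times I$ into $O(z_I^{1-d})$ sets $U\times I$ with $\operatorname{diam}U\le c_*z_I$.

By (13), all pairs with $s'\le s+c_*z_I^2$ in such a set are compatible. Keep only these pairs. With $L=|I|/(c_*z_I^2)$, Lemma 3.2(c) bounds the contribution of the set by
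$$\int_0^L\frac{(1-\epsilon')\,ds}{\min(s+1,L)-(1-\epsilon')s}\le L+\log\frac1{\epsilon'}=O\Big(\frac1{z_I}+\log\frac1\epsilon\Big).$$

Fix a large power of two $R$. Summing this bound, the layers with $|s|\ge R\sqrt\epsilon$ contribute $(O(R^{-d})+o(1))\epsilon^{-d/2}$. In the region $|s|\le R\sqrt\epsilon$ we use Construction 1. By the same bound, the part of this region above the exceptional sets contributes $o(\epsilon^{-d/2})$.

**Step 4: The inner layer.** Fix $\gamma\in(0,1)$. Cut $[-R\sqrt\epsilon,R\sqrt\epsilon]$ into equal intervals $I$ of length about $\epsilon^{3/4}$, and consider a column $U\times I$ above a tile $U$. On this column the unscaled plan is constant up to $o(1)$, with values $\bar\delta$ and $\bar\xi$, say. Put $\bar\epsilon=(1-\gamma)\bar\delta\epsilon$. For small $\epsilon$, condition (12) is implied by
$$s'-s\le\bar\epsilon-2\sqrt\epsilon\,\bar\xi\cdot(u'-u)-|u'-u|^2 .$$
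In the coordinates $\hat u=u/\sqrt{\bar\epsilon}$ and $\hat s=(s+2\sqrt\epsilon\,\bar\xi\cdot u)/\bar\epsilon$, this reads $\hat s'\le\hat s+1-|\hat u'-\hat u|^2$. The intensities are constant, and multiplying both by the same factor does not change $Z$.

In the new coordinates the column consists of a box $\hat U\times[0,L]$, with $L\asymp\epsilon^{-1/4}$, and two end pieces of bounded diameter. The end pieces split into $O(1)$ M/M/1 queues of load $1-\epsilon'$. The side of $\hat U$ is $\ell/\sqrt{(1-\gamma)\bar\delta}$, so Lemma 3.5 applies to all the boxes if $\ell$ is large. The column therefore contributes at most
$$(1+o(1))(c_d+\gamma)\,\mathrm{vol}(U)\,|I|\,\bar\epsilon^{-\alpha}+O(\log(1/\epsilon)).$$

There are $O(\epsilon^{-d/2+1/4})$ columns, so the logarithms are negligible. The main terms form a Riemann sum. Adding Steps 2–4 gives
$$\limsup\epsilon^{d/2}\log Z\le\frac{c_d+\gamma}{(1-\gamma)^\alpha}\iint\delta^{-\alpha}\,d\mathrm{vol}\,ds+O(R^{-d}).$$
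Letting $\gamma\downarrow0$ and $R\to\infty$ proves (10). ∎

**Remark 1.** The lower bound and (10) give $\mathcal P(\Lambda)\le\mathcal D(\Lambda')$ for all $\Lambda'<\Lambda$, so $\mathcal P=\mathcal D$. Suppose that $\kappa$ and $\omega$ are constant, and let $\delta(s)=\Lambda/m(M)+\kappa s^2$. Then
$$\mathcal P(\Lambda)=c_d\,\mathrm{vol}(M)\int_{\mathbb R}\delta(s)^{-\alpha}ds .$$
The inequality "$\le$" comes from the plan $(j,\xi)=(\Lambda/m(M),0)$. For "$\ge$", let $h_\theta$ be constant on $M$, and let it move so that $\Theta=\omega/\dot h$ attains the supremum in (6) at $\delta(h_\theta)$.

### 4.5 Proof of Theorem 4.2

Take $\varphi=1$ and any plan with flux $\Lambda/2$. In (11), multiply $\varpi(v,s)$ by $1+k(s)$, where
$$k(s)=\frac{c\,\epsilon}{z(s)\log(1/\epsilon)}$$
and $c$ is small. This changes $t$ and $\mu(Y_0)$ by $O(c\epsilon)$. So (13)–(15) remain valid, with smaller constants.

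The cells of Step 2 are zones with mean queue length $O(1/\epsilon)$. Divide each layer $M\times I$ of Step 3 into $O(z_I^{-d})$ sets $B$ of width at most $c_*z_I$ and height at most $c_*z_I^2$. By (13), each $B$ with servers $\Phi(B)$ is a zone. Its load is at most $1/(1+\min_Ik)$, so its mean queue length is $O(z_I\epsilon^{-1}\log(1/\epsilon))$. There are $O(\log(1/\epsilon))$ layers, and $z_I^{1-d}\le\epsilon^{-(d-1)/2}$. Summing gives the result. ∎

## 5 Outlook

The constant $\sigma_d$ is explicit only for $d=1$. It would be interesting to know whether the flat model can be solved for $d=2$. We have also not determined the fluctuations of $Q$. The picture of Subsection 4.1 suggests that they are Gaussian and of order $(1-\rho)^{-1-d/4}$.

Bottlenecks that have corners, touch the boundary of $X$, or violate Condition 3 are not covered, and may have other exponents. The proof also depends on the product form. We expect the exponent $1+d/2$ to persist for Join-the-Smallest-Workload with general job sizes, in a suitable many-server regime, but this requires different methods. Finally, Theorem 4.2 gives only an upper bound on what other policies can achieve, and the optimal order for $d\ge2$ is not determined here.

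## A Preliminaries: auxiliary results and proofs

### A.1 Proof of Lemma 3.3

By Condition 2, the map $(u,\varrho)\mapsto u+\varrho\nu(u)$ is a diffeomorphism on $M\times(-c,r+c)$. There $\varrho$ is the signed distance to $A$, and $I+\varrho D\nu$ is positive definite. Write
$$x=u+\varrho\nu(u),\qquad y=v+(r+\varrho')\nu(v),\qquad G=|x-y|^2-r^2 .$$
At $\varrho=\varrho'=0$ we have $G\ge0$, with equality only for $u=v$. So for small $\varrho,\varrho'$, only pairs with $u$ near $v$ can be compatible.

On $u=v$ we have $G=(r+\varrho'-\varrho)^2-r^2$, and the gradient of $G$ in $u$ vanishes. At $\varrho=\varrho'=0$, substitute $u=v+e-\frac12\langle D\nu\,e,e\rangle\nu(v)+O(|e|^3)$ with $e$ tangent. This gives $G=2r\,d_M^2+O(d_M^3)$, where $d_M=d_M(u,v)$. By the implicit function theorem,
$$x\sim y\iff\varrho'\le\varrho-d_M^2+O\big(d_M^2(|\varrho|+d_M)\big).$$
Changing the radius adds $O(|\tilde r-r|)$ to the right side.

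In particular, moving $\partial A$ to $\varrho=\eta h(u)$ moves $\partial N(A)$ to $\varrho'=\eta h(v)+O(\eta^2)$. Condition 1, for all $h$ and both signs of $\eta$, then forces $\tilde f(u,0)=\tilde g(u,0)$. Define
$$s=\frac1{\tilde f(u,0)}\int_0^\varrho\tilde f(u,\cdot),\qquad t=\frac1{\tilde g(v,0)}\int_0^{\varrho'}\tilde g(v,\cdot).$$
Then $\lambda^*=m(du)\,ds$ and $\mu=m(dv)\,dt$. We have $s=\varrho+O(\varrho^2)$ and $t=\varrho'+O(\varrho'^2)$, and $t-s=\kappa(u)\varrho^2+O(|\varrho|^3)$ when $(v,\varrho')=(u,\varrho)$. Substituting gives the lemma. ∎

### A.2 Proof of Lemma 3.4

The map $(u,s,a)\mapsto(c^{1/2}u,cs,c^{-\alpha}a)$ preserves volume and conflicts. Hence $\psi(L,\Theta)=c^{(d-1)/2}\psi(cL,c^{-\alpha}\Theta)$. Taking $c=(\Theta/L)^\beta$ gives (5).

Next, cut $[0,L+L']\times[0,\Theta+\Theta']$ into four rectangles at $s=L$ and age $\Theta'$. Allow only jobs in $[0,L]\times[0,\Theta']$, only servers in the opposite rectangle, and both in the other two. Conflicts then occur only within the latter two rectangles, so
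$$\psi(L+L',\Theta+\Theta')\ge\psi(L,\Theta)+\psi(L',\Theta').$$
Since $\psi\ge0$, Fekete's lemma shows that $\psi(n,n)/n$ converges to its supremum.

Let $\mathbf B$ be the unit box, and let $p$ be the probability that no job in $\mathbf B$ conflicts with a server in $\mathbb R^{d-1}\times[0,1]^2$. Then $p$ is strictly larger than $e^{-1}$, the probability that $\mathbf B$ contains no job. The Harris inequality gives $\psi(1,1)\ge1+\log p>0$.

For $d=1$, fix the jobs that are maximal in the coordinatewise order on $(s,a)$. The other jobs are unconstrained below this staircase, and the servers are unconstrained above it. Therefore $e^{\psi(L,\Theta)}=\sum_k(L\Theta)^k/k!^2$. This gives $\psi(L,\Theta)\le2\sqrt{L\Theta}$ and $\sigma_1=2$.

For general $d$, let $U$ be a unit cube and keep only the conflicts with $t+d-1\le s$. Shift the servers up by $d-1$ and delete the part above $L$. Then $\psi\le F_U\le2\sqrt{L\Theta}+(d-1)\Theta$, so $\sigma_d\le d+1$. ∎

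### A.3 Proof of Lemma 3.5

The main step is a bound on $F_U$ that is uniform in $L$ and $\Theta$.

**Lemma A.1 (Gluing).** *For every $\gamma\in(0,1)$ there is $\ell_0$ such that, for cubes $U$ of side $\ell\ge\ell_0$ and all $L,\Theta\ge1$,*
$$F_U(L,\Theta)\le|U|\big(\sigma_dL^\beta\Theta^{1-\beta}+\gamma(L+\Theta)\big).$$

*Proof.* For $d=1$ this follows from (5), so let $d\ge2$. We confine the configurations to a pair of regions whose mirror images fit together without conflicts.

**Step 1: Coarse descriptions.** Divide $U$ into equal cubes $q$ with side in $[k,2k]$. Put $n=\lceil\Theta/\gamma\rceil$ and $a_i=i\Theta/n$. For a conflict-free configuration and $0\le i\le n$, define
$$J_q(i)=\big\lceil\max\{s:\text{jobs above }q\text{ of age}\ge a_i\}\big\rceil,$$
$$S_q(i)=\big\lfloor\min\{t:\text{servers above }q\text{ of age}<a_i\}\big\rfloor .$$
If the set is empty, take $J_q(i)=0$ or $S_q(i)=\lceil L\rceil$. Both sequences are non-increasing in $i$. Since there is no conflict,
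$$J_q(i)-S_{q'}(i)\le2+\big(|u-v|+4k\sqrt d\big)^2\qquad\text{for all }u\in q,\ v\in q'.\tag{16}$$

Each sequence has at most $2^{n+L+2}$ possible values, and there are at most $|U|k^{1-d}$ cubes. Fix $k=k(\gamma)$ so large that there are at most $e^{\gamma|U|(L+\Theta)}$ descriptions $(J,S)$.

A description confines the jobs and servers to regions $\mathbf J,\mathbf S\subseteq\mathbf B$. Above $q$ and at ages in $[a_i,a_{i+1})$, these are given by $s\le J_q(i)$ and $t\ge S_q(i+1)$. So some description satisfying (16) has
$$\log\Omega(\mathbf B,\mathbf B)\le\log\Omega(\mathbf J,\mathbf S)+\gamma|U|(L+\Theta).$$

**Step 2: Trimming.** Choose $R=R(\gamma)$ such that $2+(\varrho+4k\sqrt d)^2<(1+\gamma)\varrho^2$ for all $\varrho\ge R$. Put $H=3+(R+4k\sqrt d)^2$. Define $\mathbf J'\subseteq\mathbf J$ by
$$s\le J_q(i+1)-H\,1\{\operatorname{dist}(u,\partial U)\le R\}.$$
The sum over $i$ telescopes, so $|\mathbf J\setminus\mathbf J'|\le\gamma|U|L+2dRH\ell^{d-2}\Theta$. For large $\ell$ this is at most $\gamma|U|(L+\Theta)$.

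**Step 3: Reflection.** Tile $\mathbb R^{d-1}$ by repeated reflections of $U$ in its faces, and reflect $\mathbf J'$ and $\mathbf S$ along with it. Take a job position $(u,s,a)$ and a server position $(v,t,a')$ in different copies, with $a'<a$. Folding back onto $U$ does not increase distances. So (16) and the monotonicity of $S$ give
$$s-t\le2+(|u-v|+4k\sqrt d)^2 .$$
If $|u-v|\ge R$, the right side is less than $(1+\gamma)|u-v|^2$. If $|u-v|<R$, then $u$ is within $R$ of a face, so we may subtract $H$ and obtain $s-t<0$.

Hence different copies never conflict under the steeper relation $t\le s-(1+\gamma)|u-v|^2$. We may therefore choose a conflict-free configuration in each copy independently. This gives
$$\log\Omega(\mathbf J',\mathbf S)-|\mathbf B|\le|U|\,\psi_\gamma(L,\Theta),$$
where $\psi_\gamma$ is the analogue of $\psi$ for the steeper relation. Rescaling $u$ and the ages shows that $\psi_\gamma(L,\Theta)=c\,\psi(L,\Theta/c)$ with $c=(1+\gamma)^{(d-1)/2}$. By (5), the three steps yield
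$$F_U(L,\Theta)\le|U|\big(c^\beta\sigma_dL^\beta\Theta^{1-\beta}+2\gamma(L+\Theta)\big).$$
Since $L^\beta\Theta^{1-\beta}\le L+\Theta$, the lemma follows after renaming $\gamma$. ∎

*Proof of Lemma 3.5.* Let $\gamma<\frac14$, $\ell\ge\max(\ell_0,1)$, $D=2+d\ell^2$ and $L\ge D+2$. We bound $Z_T$ for integer $T$.

For a conflict-free configuration, let $n_1$ be the least integer $n\ge0$ such that no job with $s>L-1$ has age at least $n$. Define $n_2\ge n_1$ in the same way with $s>D$. Fix $(n_1,n_2)$, and cut $[0,T]$ at those of $n_1-1,n_1,n_2-1,n_2$ that lie in it. Ignore conflicts between different age intervals, and share the factor $e^{-T|U|L}$ among the intervals according to their lengths. Some intervals may be absent. The others contribute the following factors.

1. In $[n_2,T]$, all jobs lie in $U\times[0,D]$. This set splits into a bounded number of M/M/1 queues of load $1-\eta$. By Lemmas 3.1 and 3.2, the factor is at most $\eta^{-C}$.

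2. Each of the two unit intervals contributes at most $\exp F_U(L,1)$, since the flat model has fewer conflicts. By Lemma A.1, this is at most $e^{2\gamma|U|L}$ for large $L$.

3. In $[n_1,n_2-1]$, of length $\Theta$, all jobs have $s\le L-1$. There is an older job with $s>D$, so all servers have $t\ge1$. Shifting the servers down by $1$ gives the flat model. The factor is at most $\exp(F_U(L-1,\Theta)-|U|\Theta)$.

4. In $[0,n_1-1]$, all servers have $t\ge L-D$, because there is an older job with $s>L-1$. Delete the job region $s<L-D$, and treat $U\times[L-D,L]$ as in item 1. The factor is at most $e^{-\eta|U|(L-D)(n_1-1)}\eta^{-C}$.

By Lemma A.1 and (6), the exponent in item 3 is at most
$$|U|L\big(c_d(1-2\gamma)^{-\alpha}+\gamma\big)-\gamma|U|\Theta .$$
So the sum over $n_2-n_1$ costs a factor $O(1/\gamma)$, and the sum over $n_1$ costs $O(1/\eta)$. Letting $T\to\infty$,
$$\log Z\le\big(c_d(1-2\gamma)^{-\alpha}+5\gamma\big)|U|L+C\log(1/\eta).$$
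Renaming $\gamma$ completes the proof. ∎

## B Main results: proof of Lemma 4.1

**Step 1: A Lagrange multiplier.** Let $E$ be the Banach space of continuous pairs $(j,\xi)$ on $M\times\mathbb R$ for which $|j|/(1+s^2)+|\xi|/(1+|s|)$ vanishes at infinity, normed by the supremum of this expression. Let $y_0=(j_0+\Lambda/m(M),\xi_0)$, and set $\mathcal C=\infty$ unless $\delta>0$ everywhere.

Since $\delta$ is concave in $(j,\xi)$, the function $y\mapsto\mathcal C(y_0+y)$ is convex on $E$. It is bounded near $0$, hence continuous there. Its infimum over the subspace
$$E_0=\Big\{(\chi+\operatorname{div}V,\partial_sV):\int\chi\,dm=0\Big\},$$
with $\chi$ smooth and $V$ smooth and compactly supported, is $\mathcal D=\mathcal D(\Lambda)$. By the Hahn–Banach theorem there is a continuous linear functional $l$, vanishing on $E_0$, such that
$$\mathcal C(y_0+y)+l(y)\ge\mathcal D\qquad\text{for all }y\in E.\tag{17}$$

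By the Riesz theorem, $l(j,\xi)=\int j\,d\varrho+\int\xi\cdot d\pi$ for measures with $\int(1+s^2)\,d|\varrho|+\int(1+|s|)\,d|\pi|<\infty$. Increasing $j$ lowers the cost, so $\varrho\ge0$.

Testing $l$ on $\chi$ shows that the marginal of $\varrho$ on $M$ is $Tm$ for some $T\ge0$. Let $w(\cdot,s)$ be the density of $\varrho(\cdot\times(-\infty,s])$ with respect to $m$. Testing on $V$ gives $\partial_s(\nabla w+\pi)=0$ in the sense of distributions. Letting $s\to-\infty$ shows that $\pi=-\nabla w$. Finally, cutting off $V_0$ and using dominated convergence gives $l(j_0,\xi_0)=0$. Hence $l(y_0)=\Lambda T$.

**Step 2: Separating the variables.** Take any continuous $\delta\asymp1+s^2$ and $\xi=O(1+|s|)$, and put $j=\delta-\kappa s^2+|\xi|^2$. Interpolate between $(j,\xi)$ and $y_0$ with a cutoff in $s$. Concavity keeps the resulting $\delta$ above $c(1+s^2)$. So (17) and dominated convergence give $\mathcal C(j,\xi)+l(j,\xi)\ge\mathcal D+\Lambda T$. Optimizing over $\delta$ and $\xi$ separately,
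$$\mathcal H(\varrho)-\mathcal K-\int\kappa s^2\,d\varrho-\Lambda T\ge\mathcal D,\tag{18}$$
where
$$\mathcal H(\varrho)=\inf_\delta\Big(c_d\iint\delta^{-\alpha}d\mathrm{vol}\,ds+\int\delta\,d\varrho\Big),\qquad\mathcal K=-\inf_\xi\Big(\int|\xi|^2d\varrho+\int\xi\cdot d\pi\Big)\ge0 .$$
If $T=0$, then (18) gives $\mathcal D\le0<\mathcal P(\Lambda)$, so assume $T>0$. Since $\mathcal H(\varrho)$ is finite, so is $\mathcal K$. Therefore $\pi=\upsilon\varrho$ for some $\upsilon\in L^2(\varrho)$, and $\mathcal K=\frac14\int|\upsilon|^2d\varrho$.

**Step 3: Smoothing.** Let $K_\eta$ be the heat semigroup $e^{\eta\operatorname{div}\nabla}$ in $u$, combined with Gaussian convolution of variance $\eta$ in $s$. Put $w_\eta=K_\eta w$ and $\varrho_\eta=K_\eta\varrho=\partial_sw_\eta\,dm\,ds$. Then $w_\eta$ is smooth, $\partial_sw_\eta>0$, and $w_\eta(u,\cdot)$ increases from $0$ to $T$. We examine the terms of (18) as $\eta\downarrow0$.

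First, use $K_\eta\delta$ as a competitor in $\mathcal H(\varrho)$. Jensen's inequality and the uniform convergence $K_\eta\omega^{-1}\to\omega^{-1}$ give $\mathcal H(\varrho)\le(1+o(1))\mathcal H(\varrho_\eta)$. Next choose $\delta$ to be the pointwise minimizer in (6) on a large compact set, and $1+s^2$ just beyond it. This shows that
$$\mathcal H(\varrho_\eta)=\sigma_d\iint(\omega\,\partial_sw_\eta)^{1-\beta}\,d\mathrm{vol}\,ds .$$

Second, on a compact weighted manifold the heat semigroup satisfies $|\nabla K_\eta w|\le e^{C\eta}K_\eta|\nabla w|$ [4, Theorem 3.2.4]. By approximation, this also holds when $\nabla w$ is a measure. The Cauchy–Schwarz inequality then gives $|\nabla w_\eta|^2\le e^{2C\eta}\,\partial_sw_\eta\,K_\eta(|\upsilon|^2\varrho)$, so
$$\frac14\iint\frac{|\nabla w_\eta|^2}{\partial_sw_\eta}\,dm\,ds\le e^{2C\eta}\mathcal K .$$

Third, $\int\kappa s^2d\varrho_\eta\to\int\kappa s^2d\varrho$. Altogether, (18) yields
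$$\iint\Big(\sigma_d\,\omega^{-\beta}(\partial_sw_\eta)^{1-\beta}-\frac{|\nabla w_\eta|^2}{4\,\partial_sw_\eta}-\kappa s^2\,\partial_sw_\eta\Big)dm\,ds-\Lambda T\ge\mathcal D-o(1).\tag{19}$$

**Step 4: Inversion.** For $\theta\in(0,T)$, define $h_\theta(u)$ by $w_\eta(u,h_\theta(u))=\theta$. Then $h$ is smooth, $\dot h=1/\partial_sw_\eta$ and $\nabla h=-\nabla w_\eta/\partial_sw_\eta$. The substitution $\theta=w_\eta(u,s)$ turns the left side of (19) into the integral in (7), and all its terms converge absolutely. Restricting $h$ to compact subintervals of $(0,T)$ shows that this integral is at most $\mathcal P(\Lambda)$. Letting $\eta\downarrow0$ gives $\mathcal D\le\mathcal P(\Lambda)$. ∎
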